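**The bi-Lipschitz type of the length spectrum metric.**

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We prove that Teichmüller space with the length spectrum metric is equivariantly bi-Lipschitz to Teichmüller space with the Teichmüller metric, although the identity map is known not to be a quasi-isometry. In complexity at least two, we deduce the quasi-isometries and the geometric rank of the length spectrum metric, and show that the least large-scale distortion between the two metrics is exactly $2$.

KEYWORDS: length spectrum metric; Thurston metric; Teichmüller metric; quasi-isometric rigidity

## §1. Introduction.

Let $\Sigma$ be a connected oriented surface of genus $g$ with $p$ punctures, whose complexity $\xi=3g-3+p$ is positive. We write $\mathcal T$ for the Teichmüller space of complete finite-area hyperbolic structures on $\Sigma$, and $\mathrm{Map}^{\pm}(\Sigma)$ for the extended mapping class group.

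Thurston [T] compares two points of $\mathcal T$ by the asymmetric distance
$$\lambda(X,Y)=\log\sup_\alpha \frac{\ell_Y(\alpha)}{\ell_X(\alpha)},$$
where $\alpha$ runs over simple closed curves and $\ell$ denotes hyperbolic length. Its symmetrisation
$$d_L(X,Y)=\max\{\lambda(X,Y),\lambda(Y,X)\}$$
is the *length spectrum metric*, which goes back to Sorvali [So]. Its conformal counterpart is the Teichmüller metric $d_T$, half the logarithm of the least quasiconformal dilatation.

The problem of comparing these two metrics has a long history. Wolpert [W] proved $d_L\le 2d_T$. Li showed for closed surfaces that they define the same topology [Li1], but that no inequality $d_T\le Kd_L$ holds [Li2]. Choi-Rafi [CR] proved that they differ by a bounded amount on the thick part, and established for $d_L$ a version of Minsky's product regions theorem [Mi2]. They also found sequences with $d_L(X_n,Y_n)\to0$ and $d_T(X_n,Y_n)\to\infty$. On moduli space, Liu-Su [LS] showed that $d_L$ and $2d_T$ differ by a bounded amount, and that even there the identity is not bi-Lipschitz.

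These negative results all concern the identity map. As far as we know, it has remained open whether the two metric spaces are quasi-isometric at all. We show that they are bi-Lipschitz equivalent.

**Theorem 1.** *There exist a $\mathrm{Map}^{\pm}(\Sigma)$-equivariant diffeomorphism $\Phi:\mathcal T\to\mathcal T$ and constants $K,C$ such that, for all $X,Y\in\mathcal T$,*
$$K^{-1}d_T(\Phi X,\Phi Y)\le d_L(X,Y)\le K\,d_T(\Phi X,\Phi Y) \tag{1}$$
*and*
$$d_T(\Phi X,\Phi Y)-C\le\frac{\lambda(X,Y)+\lambda(Y,X)}2\le d_L(X,Y)\le 2\,d_T(\Phi X,\Phi Y)+C. \tag{2}$$

The identity fails because twisting along a curve of small length $s$ is cheaper for $d_L$ than for $d_T$, by a factor of about $\log(1/s)$. This factor appears in the annulus estimates of [CR] and in the normalised Fenchel-Nielsen coordinates of Šarić [Sa]. The map $\Phi$ compensates by making each short curve shorter by the same factor. Since $d_L$ is not defined as a path metric, an estimate on the derivative of $\Phi$ gives only the upper bound in (1). The lower bound needs separate arguments at small and at large distances.

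The next theorem supplies $\Phi$. In its statement $B$ is a Bers constant, $(\ell_\gamma,\theta_\gamma)$ are Fenchel-Nielsen coordinates with twists measured in full turns, $\|\cdot\|_T$ is the Teichmüller norm, and $\asymp$ means equality up to a bounded factor; see §2. We put
$$w(s)=\log(e+1/s),\qquad m(s)=s/w(s).$$

**Theorem 2.** *There exists a $\mathrm{Map}^{\pm}(\Sigma)$-equivariant diffeomorphism $\Phi$ of $\mathcal T$ with the following properties. Let $P$ be a pants decomposition whose curves have length at most $3B$ on $X$.*

*(i) Each Fenchel-Nielsen coordinate for $P$ changes by at most $1/2$ from $X$ to $\Phi X$, and $\ell_{\Phi X}(\gamma)\asymp m(\ell_X(\gamma))$ for all $\gamma\in P$.*

*(ii) Every tangent vector $v$ at $X$ satisfies $\|D\Phi(v)\|_T\asymp|v|_P$, where*
$$|v|_P=\sum_{\gamma\in P}\left(\frac{|d\ell_\gamma(v)|}{\ell_\gamma}+m(\ell_\gamma)\,|d\theta_\gamma(v)|\right).$$

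We record two applications of Theorem 1. The first carries over to $d_L$ the theorems on $d_T$ of Eskin-Masur-Rafi [EMR1], [EMR2] and Bowditch [Bo]. The *geometric rank* of a metric space is the largest $n$ for which arbitrarily large balls of $\mathbb R^n$ embed in it quasi-isometrically with uniform constants.

**Corollary 3.** *The geometric rank of $(\mathcal T,d_L)$ is $\xi$. If $\xi\ge2$ and $\Sigma$ is not the twice-punctured torus, then every quasi-isometry of $(\mathcal T,d_L)$ is at bounded distance from an element of $\mathrm{Map}^{\pm}(\Sigma)$. For the twice-punctured torus, the same holds with the group $\Phi^{-1}\mathrm{Isom}(\mathcal T,d_T)\Phi$.*

The second says that $\Phi$ is coarsely unique, and that no other quasi-isometry improves the multiplicative constants in (2).

**Corollary 4.** *Suppose $\xi\ge2$, and let $G:(\mathcal T,d_L)\to(\mathcal T,d_T)$ be a quasi-isometry. Then $G$ is at bounded distance from $\Psi\Phi$ for some isometry $\Psi$ of $d_T$. If*
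$$K_1\,d_T(GX,GY)-c\le d_L(X,Y)\le K_2\,d_T(GX,GY)+c$$
*for all $X$ and $Y$, then $K_1\le1$ and $K_2\ge2$.*

Notation and the results we quote are collected in §2. We construct $\Phi$ in §3, prove Theorem 1 in §4, and derive the two corollaries in §5.

## §2. Background and definitions.

We write $x\lesssim y$ if $x\le cy$ for a constant $c$ depending only on $\Sigma$, and $x\asymp y$ if $x\lesssim y\lesssim x$. The function $w$ is decreasing and at least $1$, while $m(s)$ and $s\,w(s)$ are increasing. For the standard hyperbolic geometry below, see [Bu].

**§2.1. Curves and lengths.** A *curve* is an isotopy class of simple closed curves bounding neither a disc nor a once-punctured disc. We write $\iota$ for geometric intersection number and $\mathrm{Ext}_X$ for extremal length. Kerckhoff's formula [K1] and Minsky's inequality [Mi1] state that
$$e^{2d_T(X,Y)}=\sup_\alpha\frac{\mathrm{Ext}_Y(\alpha)}{\mathrm{Ext}_X(\alpha)},\qquad \iota(\alpha,\beta)^2\le \mathrm{Ext}_X(\alpha)\,\mathrm{Ext}_X(\beta). \tag{3}$$
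If $X$ is twisted a distance $t$ along $\gamma$, the length of a curve $\delta$ is an $\iota(\gamma,\delta)$-Lipschitz function of $t$. It is strictly convex when $\iota(\gamma,\delta)>0$ [K2].

**§2.2. Pants decompositions and coordinates.** For a pants decomposition $P$, let $U_P(r)$ be the set of points of $\mathcal T$ at which all curves of $P$ have length at most $r$. By Bers' theorem we may fix $B\ge1$ so that the sets $U_P(B)$ cover $\mathcal T$. We abbreviate $U_P(4B)$ to $U_P$. For $X\in U_P$, each $\gamma\in P$ has a collar of width comparable to $w(\ell_X(\gamma))$, so every curve $\delta$ satisfies
$$\ell_X(\delta)\gtrsim\iota(\delta,\gamma)\,w(\ell_X(\gamma)). \tag{4}$$

A *seam* of a hyperbolic pair of pants is the simple geodesic joining two different ends and meeting the boundary orthogonally. Each boundary geodesic contains the feet of two seams, at antipodal points.

For $\gamma\in P$, let $\ell_\gamma$ be its length function. Let $\theta_\gamma$ be the signed distance between feet on the two sides of $\gamma$, divided by $\ell_\gamma$ and continued to a real-valued function on $\mathcal T$. We call $(\ell_\gamma,\theta_\gamma)_{\gamma\in P}$ the *$P$-coordinates*. Each $\theta_\gamma$ is determined up to adding an element of $\frac12\mathbb Z$, and changes sign with the orientation of $\Sigma$. The vector fields $(\partial/\partial\ell_\gamma)_P$ are therefore natural under $\mathrm{Map}^{\pm}(\Sigma)$.

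We use the following theorem of Bishop [Bi]. Suppose two pairs of pants have boundary lengths $(a,b,c)$ and $(a',b,c)$, all at most $r$, where cusps count as length $0$ and $|\log(a/a')|\le1$. Then there is a quasiconformal map between them, affine on each boundary geodesic, with dilatation at most $1+C(r)|\log(a/a')|$.

**§2.3. Markings.** For $\gamma\in P$, let $W_\gamma$ be the component containing $\gamma$ of the complement of $P-\{\gamma\}$. A *dual* of $\gamma$ is a curve in $W_\gamma$ that meets $\gamma$ once if $W_\gamma$ is a $1$-holed torus, and twice if it is a $4$-holed sphere.

The duals form a sequence $(\beta_n)_{n\in\mathbb Z}$, which the Dehn twist along $\gamma$ shifts by $1$ or $2$. The curves $\beta_{n\pm1}$ come from resolving the crossings of $\beta_n\cup\gamma$, so for every curve $\delta$
$$|\iota(\delta,\beta_{n+1})-\iota(\delta,\beta_n)|\le\iota(\delta,\gamma). \tag{5}$$
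When $\theta_\gamma\in\frac12\mathbb Z$, reflection in the seams is an isometry of $W_\gamma$ reversing this sequence. Each dual is preserved by the reflection for exactly one such value of $\theta_\gamma$.

A *marking* $\mu$ with base $P$ consists of $P$ and one dual $\bar\gamma$ for each $\gamma\in P$. We set $\bar{\bar\gamma}=\gamma$. There are finitely many markings up to homeomorphism. Given $\mu$, we normalise $\theta_\gamma$ to vanish where the reflection preserves $\bar\gamma$. We say $X$ is *adapted* to $\mu$ if $X\in U_P$ and $|\theta_\gamma(X)|\le1$ for all $\gamma\in P$. For any $X\in U_P$, we can arrange $|\theta_\gamma(X)|\le1/2$ by applying Dehn twists to the duals.

A *short marking* of $X$ is obtained by successively choosing shortest disjoint curves to form $P$, and then choosing shortest duals. Lenzhen-Rafi-Tao [LRT, Proposition 3.1] prove that, for a short marking $\mu$ of $X$ and any curve $\delta$,
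$$\ell_X(\delta)\asymp\sum_{\alpha\in\mu}\iota(\delta,\alpha)\,\ell_X(\bar\alpha),\qquad \mathrm{Ext}_X(\delta)\asymp\sum_{\alpha\in\mu}\iota(\delta,\alpha)^2\,\mathrm{Ext}_X(\bar\alpha). \tag{6}$$
For a sufficiently short base curve $\gamma$ of this marking,
$$\ell_X(\bar\gamma)\asymp w(\ell_\gamma),\qquad \mathrm{Ext}_X(\gamma)\asymp\ell_\gamma,\qquad \mathrm{Ext}_X(\bar\gamma)\asymp1/\ell_\gamma; \tag{7}$$
see [Ma] and the proof of that proposition. Finally, [LRT, Proposition 3.2] states that for an arbitrary marking $\mu$ and arbitrary $Y\in\mathcal T$,
$$\ell_Y(\delta)\lesssim\sum_{\alpha\in\mu}\iota(\delta,\alpha)\,\ell_Y(\bar\alpha). \tag{8}$$

## §3. One proof of Theorem 2.

We obtain $\Phi$ as the time-one map of a vector field, after three lemmas about coordinates. The first is an infinitesimal form of the comparison between Fenchel-Nielsen and Teichmüller distances in [ALPSS]. We include a proof because we need uniform constants.

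**Lemma 5.** *Every tangent vector $v$ at a point $X\in U_P$ satisfies*
$$\|v\|_T\asymp\sum_{\gamma\in P}\left(\frac{|d\ell_\gamma(v)|}{\ell_\gamma}+\ell_\gamma|d\theta_\gamma(v)|\right).$$

**Proof:** Wolpert's inequality gives $|d\ell_\gamma(v)|\le2\ell_\gamma\|v\|_T$. To estimate $d\theta_\gamma$, choose the additive constant so that $|\theta_\gamma(X)|\le1$, and put $\tau=\ell_\gamma\theta_\gamma$.

Lift $\gamma$ to the imaginary axis of the upper half-plane. Then $\tau$ is the signed distance between the feet of two lifted seams, one on each side. Each seam leads to a lifted pants curve or to a cusp. Call the corresponding ideal points $x_1,x_2<0$ and $y_1,y_2>0$, where the two points coincide for a cusp. The feet have heights $\sqrt{x_1x_2}$ and $\sqrt{y_1y_2}$, so
$$\pm2\tau=\log|y_1/x_1|+\log|y_2/x_2|.$$
The collar lemma bounds the lengths of the seams from below, whence $x_1/x_2\asymp1\asymp y_1/y_2$. As $|\tau|\le4B$, the ratios $|y_j/x_j|$ lie in a fixed compact subset of $(0,\infty)$.

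The modulus of the quadrilateral with vertices $x_j,0,y_j,\infty$ is a smooth function of $|y_j/x_j|$ with non-zero derivative. A quasiconformal map changes this modulus by a factor no larger than its dilatation. Thus $|d\tau(v)|\lesssim\|v\|_T$. Since $\ell_\gamma d\theta_\gamma=d\tau-\theta_\gamma d\ell_\gamma$, the sum in the statement is $\lesssim\|v\|_T$.

Conversely, shearing across a collar of definite width shows $\|\partial/\partial\theta_\gamma\|_T\lesssim\ell_\gamma$. Now apply Bishop's theorem on both sides of $\gamma$ to multiply $\ell_\gamma$ by $e^{-t}$. The maps are affine on the boundary, so they glue to give a point at distance $\lesssim t$ from $X$ with all other lengths in $P$ unchanged.

Letting $t\to0$ along a subsequence, we find a vector $v_0$ with $\|v_0\|_T\lesssim1$ of the form
$$v_0=-\ell_\gamma\frac{\partial}{\partial\ell_\gamma}+\sum_{\alpha\in P}c_\alpha\frac{\partial}{\partial\theta_\alpha}.$$
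The inequality already proved gives $\ell_\alpha|c_\alpha|\lesssim1$, so the twisting terms have bounded norm. Hence $\|\ell_\gamma\,\partial/\partial\ell_\gamma\|_T\lesssim1$, and the triangle inequality finishes the proof. $\diamondsuit$

Let $P$ and $P'$ be pants decompositions, put $\Delta=P\cap P'$, and write $\theta'$ for the twist coordinates of $P'$. By the *transition functions* we mean
$$\ell_\beta,\ \theta'_\beta\quad(\beta\in P'-\Delta),\qquad \theta'_\gamma-\theta_\gamma\quad(\gamma\in\Delta).$$
They are unchanged by twisting along $\Delta$. They are therefore functions of the $\ell_\gamma$ for $\gamma\in\Delta$ and the $(\ell_\alpha,\theta_\alpha)$ for $\alpha\in P-\Delta$. Let $\Omega$ be the range of these variables, enlarged to allow $\ell_\gamma=0$ for $\gamma\in\Delta$. The next fact is familiar from Harvey's bordification [H], and we verify it in our coordinates.

**Lemma 6.** *The transition functions extend smoothly to $\Omega$.*

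**Proof:** A point of $\Omega$ determines a hyperbolic structure on each component of $\Sigma-\Delta$, with cusps where $\ell_\gamma=0$. We first show that the holonomy can be chosen to vary smoothly. Up to conjugacy, the group of a pair of pants with boundary lengths $a,b,c\ge0$ is generated by
$$\begin{pmatrix}e^{a/2}&1\\0&e^{-a/2}\end{pmatrix},\qquad \begin{pmatrix}e^{b/2}&0\\-2\cosh\frac{a+b}2-2\cosh\frac c2&e^{-b/2}\end{pmatrix},$$
since their product has trace $-2\cosh(c/2)$. These matrices are smooth in $(a,b,c)$.

Suppose $M=(M_{ij})$ is hyperbolic or parabolic, with its fixed points strictly on one side of the imaginary axis. The perpendicular from its axis or fixed point meets the imaginary axis at height
$$\sqrt{-M_{12}/M_{21}}. \tag{9}$$
So the feet on a geodesic of positive length vary smoothly, even when a neighbouring end becomes a cusp. The curves of $P-\Delta$ have positive length throughout $\Omega$. The isometries that glue the pants along them are therefore smooth on $\Omega$, and so is the holonomy.

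A curve $\beta\in P'-\Delta$ has hyperbolic holonomy throughout $\Omega$. Thus $\ell_\beta$ is smooth, and by (9) so is $\theta'_\beta$.

Now let $\gamma\in\Delta$. Up to a constant, $\theta'_\gamma-\theta_\gamma$ is a sum of two terms $\pm\sigma/\ell_\gamma$, one for each side of $\gamma$. Here $\sigma$ is the signed distance between the feet of a lifted $P$-seam and a lifted $P'$-seam on that side. Let $A$ be the holonomy of $\gamma$, and let $M,M'$ be the holonomies at the other ends of these seams, all lifted continuously to $\mathrm{SL}_2\mathbb R$.

Write $[M,M']=MM'-M'M$. Where $\ell_\gamma>0$, we claim
$$\sinh\sigma=\pm\sinh(\ell_\gamma/2)\,\frac{\operatorname{tr}(A[M,M'])}{\sqrt{\det[A,M]\,\det[A,M']}},$$
with a constant sign. Indeed, the fraction is invariant under conjugation. When $A$ is diagonal, (9) shows that both sides equal
$$\pm\frac{M_{12}M'_{21}-M'_{12}M_{21}}{2\sqrt{M_{12}M_{21}M'_{12}M'_{21}}}.$$
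The relative sign is determined by that of $M_{21}M'_{21}$, which never vanishes.

The determinant of $[A,M]$ vanishes only if $A$ and $M$ share a fixed point. This happens nowhere on $\Omega$, because they generate the group of a pair of pants. The same applies to $A$ and $M'$. Hence $\sigma=\operatorname{arcsinh}(J\sinh(\ell_\gamma/2))$ for a function $J$ smooth on $\Omega$, and $\sigma/\ell_\gamma$ is smooth on $\Omega$. $\diamondsuit$

**Lemma 7.** *Each point of $\mathcal T$ lies in a uniformly bounded number of the sets $U_P$. On $U_P\cap U_{P'}$, the first and second derivatives of the $P'$-coordinates with respect to the $P$-coordinates are bounded in terms of $\Sigma$ alone.*

**Proof:** Let $X\in U_P\cap U_{P'}$. After applying a mapping class that depends only on $X$ and $P$, we may assume that $P$ is the base of one of finitely many fixed markings and that all $|\theta_\alpha(X)|\le1$. There are then finitely many choices for $\Delta$.

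Each $\alpha\in P-\Delta$ crosses a curve of $P'$, so (4) bounds $\ell_\alpha$ from below. Thus $X$ determines a point in a fixed compact subset of $\Omega$. By continuity of the holonomy, the duals $\bar\alpha$ for $\alpha\in P-\Delta$ have bounded length on this subset.

By (4), the curves of $P'$ have bounded intersection number with all these $\alpha$ and $\bar\alpha$. The latter curves fill every component of $\Sigma-\Delta$ other than a pair of pants. So $P'$ belongs to a fixed finite list, which proves the first assertion. The second follows from Lemma 6 and compactness. $\diamondsuit$

We can now prove Theorem 2.

*The vector field.* Choose a smooth function $\chi\ge0$ equal to $1$ on $(0,B]$ and to $0$ on $[2B,\infty)$, and set
$$\rho_P=\prod_{\gamma\in P}\chi(\ell_\gamma)\Big/\sum_{P'}\prod_{\gamma\in P'}\chi(\ell_\gamma).$$
The denominator is a locally finite sum and is at least $1$, so the $\rho_P$ form a smooth partition of unity.

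By the collar lemma, there is $\epsilon_0>0$ such that a curve shorter than $\epsilon_0$ on $X$ belongs to every $P$ with $X\in U_P$. For each curve $\gamma$, define on the open set $\{\ell_\gamma<\epsilon_0\}$ the vector field
$$Z_\gamma=\sum_{P'\ni\gamma}\rho_{P'}\,(\partial/\partial\ell_\gamma)_{P'}.$$
Let $X\in U_P$, let $\Gamma$ be the set of curves shorter than $\epsilon_0$ on $X$, and let $\gamma\in\Gamma$. Then $\Gamma$ lies in $P$ and in every $P'$ that contributes to the sum near $X$. This gives three properties.

(a) Near $X$ we have $d\ell_\gamma(Z_\gamma)=1$, and $d\ell_{\gamma'}(Z_\gamma)=0$ for every other $\gamma'\in\Gamma$.

(b) Near $X$, the components of $Z_\gamma$ in $P$-coordinates are independent of the twists along $\Gamma$. Indeed, this is true of the transition functions and of the $\rho_{P'}$.

(c) At $X$, these components and their first derivatives are bounded by a constant $C_0\ge1$ depending only on $\Sigma$. This follows from the chain rule and Lemma 7, applied to both $(P,P')$ and $(P',P)$.

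Fix $\epsilon<\epsilon_0$ with $C_0\xi\epsilon\le1/2$. Choose a smooth $\eta:\mathbb R\to[0,\infty)$ with $\eta(u)=0$ for $u\le\log(1/\epsilon)$ and $\eta(u)=\log u$ for large $u$. Write $u_\gamma=\log(1/\ell_\gamma)$, and put
$$V=-\sum_\gamma\ell_\gamma\,\eta(u_\gamma)\,Z_\gamma.$$
The sum runs over all curves, with each term extended by zero. The field $V$ is smooth and invariant under $\mathrm{Map}^{\pm}(\Sigma)$.

*The flow.* By (a), as long as $\ell_\gamma<\epsilon_0$ along a flow line, we have
$$\dot u_\gamma=\eta(u_\gamma). \tag{10}$$
Lengths in $[\epsilon,\epsilon_0)$ are thus constant, and lengths below $\epsilon$ move monotonically within $(0,\epsilon)$. In particular $\Gamma$ is constant along each flow line.

Suppose the line starts at $X\in U_P(3B)$. While it remains in $U_P$, property (c) shows that each $P$-coordinate changes by at most
$$C_0\sum_{\gamma\in\Gamma}\int|\dot\ell_\gamma|\,dt\le C_0\xi\epsilon\le\tfrac12.$$
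So the line never leaves $U_P$, in either direction of time. The lengths of $P-\Gamma$ stay in $[\epsilon_0,4B]$, and solutions of (10) exist for all time. Hence $V$ is complete, and its time-one map $\Phi$ is an equivariant diffeomorphism.

If $u_\gamma(0)=u$ is large, then $u\le u_\gamma(t)\le2u$ for $t\in[0,1]$, and so $u_\gamma(1)=u+\log u+O(1)$. This gives $\ell_{\Phi X}(\gamma)\asymp m(\ell_X(\gamma))$ when $\ell_X(\gamma)$ is small. For the remaining curves of $P$ both sides are comparable to $1$. This proves (i).

*The derivative.* Let $y$ denote the vector consisting of the $u_\gamma$ for $\gamma\in\Gamma$ and the $(\ell_\alpha,\theta_\alpha)$ for $\alpha\in P-\Gamma$. We use $y$ and the twists along $\Gamma$ as coordinates.

By (b), the components of $V$ depend only on $y$ near the flow line. Their derivatives in $y$ are uniformly bounded along it. For the $u_\gamma$-components this holds because $\eta'$ is bounded. For the others it follows from (c), since $e^{-u}\eta(u)$ and its derivative are bounded and $\partial/\partial u_\gamma=-\ell_\gamma\,\partial/\partial\ell_\gamma$.

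Put $v'=D\Phi(v)$. Grönwall's inequality for the linearised flow gives
$$|dy(v')|\asymp|dy(v)|,\qquad |d\theta_\gamma(v')-d\theta_\gamma(v)|\lesssim|dy(v)|\quad(\gamma\in\Gamma).$$
Write $m_\gamma=m(\ell_X(\gamma))$, and note $m_\gamma\lesssim1$. By Lemma 5 and (i),
$$\|v'\|_T\asymp|dy(v')|+\sum_{\gamma\in\Gamma}m_\gamma|d\theta_\gamma(v')|\asymp|dy(v)|+\sum_{\gamma\in\Gamma}m_\gamma|d\theta_\gamma(v)|\asymp|v|_P.$$
This is (ii), and Theorem 2 is proved. $\diamondsuit$

## §4. One proof of Theorem 1.

We shall use one marking for both $X$ and $\Phi X$, so we first extend (6) to adapted markings.

**Lemma 8.** *Let $X$ be adapted to a marking $\mu$ with base $P$. Then (6) holds for $\mu$, and (7) holds for every $\gamma\in P$.*

**Proof:** We claim that, for every curve $\delta$,
$$\begin{aligned}\ell_X(\delta)&\asymp\sum_{\gamma\in P}\big(\iota(\delta,\gamma)\,w(\ell_\gamma)+\iota(\delta,\bar\gamma)\,\ell_\gamma\big),\\ \mathrm{Ext}_X(\delta)^{1/2}&\asymp\sum_{\gamma\in P}\big(\iota(\delta,\gamma)\,\ell_\gamma^{-1/2}+\iota(\delta,\bar\gamma)\,\ell_\gamma^{1/2}\big).\end{aligned}\tag{11}$$
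Multiply all the $\ell_\gamma$ by a small fixed constant and set all the $\theta_\gamma$ equal to $0$. By Lemma 5 this moves $X$ a bounded Teichmüller distance, so both sides of (11) change by bounded factors. We may therefore assume that the twists vanish, that $P$ is the base of a short marking, and that (7) applies to that short marking.

Number the duals of $\gamma$ so that $\beta_0=\bar\gamma$. By reflection, $\ell_X(\beta_n)=\ell_X(\beta_{-n})$. By §2.1, this length is strictly convex on the even integers and on the odd integers. So a shortest dual is one of $\beta_{-1},\beta_0,\beta_1$.

By (5), replacing $\beta_{\pm1}$ with $\beta_0$ changes the sums in (11) by bounded factors. Thus (11) follows from (6) and (7) for the short marking. Taking $\delta=\gamma$ and $\delta=\bar\gamma$ in (11) gives (7) for $\mu$, since intersection numbers within a marking are bounded. Then (6) for $\mu$ follows too. $\diamondsuit$

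The next lemma controls $d_L$ at small distances.

**Lemma 9.** *(a) For every tangent vector $v$ at a point of $U_P$ and every curve $\delta$, we have $|d\log\ell_\delta(v)|\lesssim|v|_P$.*

*(b) If $X,Y\in U_P(3B)$ and $d_L(X,Y)\le1$, then $X$ and $Y$ are joined by a path in $U_P(3B)$ of $|\cdot|_P$-length $\lesssim d_L(X,Y)$.*

**Proof:** It is enough to check (a) on coordinate vectors. For $\ell_\gamma\,\partial/\partial\ell_\gamma$ it follows from Lemma 5 and Wolpert's inequality. For $\partial/\partial\theta_\gamma$, inequality (4) gives
$$|\partial\ell_\delta/\partial\theta_\gamma|\le\ell_\gamma\,\iota(\gamma,\delta)\lesssim m(\ell_\gamma)\,\ell_\delta.$$

For (b), put $d=d_L(X,Y)$, and let $X'$ have the length coordinates of $Y$ and the twist coordinates of $X$. Go from $X$ to $X'$ by changing the $\log\ell_\gamma$ linearly, and then to $Y$ by changing the $\theta_\gamma$ linearly. The first leg has length at most $\xi d$. By (a) and the triangle inequality, $d_L(X',Y)\lesssim d$.

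Fix $\gamma\in P$, and write $\ell=\ell_Y(\gamma)$ and $t=\ell\,|\theta_\gamma(Y)-\theta_\gamma(X')|$. The contribution of $\gamma$ to the length of the second leg is $t/w(\ell)$. Choose a marking with base $P$ to which $X'$ is adapted. Let $f(s)$ be the length of $\bar\gamma$ after twisting $X'$ a distance $s$ along $\gamma$, in the direction of $Y$.

The image of $\bar\gamma$ under the $n$-th power of the Dehn twist along $\gamma$ meets $\bar\gamma$ at least $|n|$ times. Lemma 8 therefore gives a uniform $c>0$ such that $f(s)\ge cs$ for all positive multiples $s$ of $\ell$. It also gives $f(0)\lesssim w(\ell)$.

Let $s_0$ be the least positive multiple of $\ell$ with $cs_0\ge2f(0)$. Then
$$f(s_0)-f(0)\ge cs_0/2,\qquad f(s_0)\le f(0)+2s_0\lesssim w(\ell).$$
By convexity, $f(s_0+t)\ge f(s_0)+ct/2$.

Since $s_0$ is a multiple of $\ell$, and duals of $\gamma$ miss the other curves of $P$, some dual has length $f(s_0)$ on $X'$ and length $f(s_0+t)$ on $Y$. Hence
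$$t/w(\ell)\lesssim e^{d_L(X',Y)}-1\lesssim d,$$
where the last step uses $d\le1$. Summing over $\gamma$ proves (b). $\diamondsuit$

For large distances, let $X$ and $Y$ be arbitrary. Choose a marking $\mu$ with base $P$ such that $X\in U_P(B)$ and all $|\theta_\gamma(X)|\le1/2$. By Theorem 2(i), both $X$ and $\Phi X$ are adapted to $\mu$. Choose $\nu$, with base $Q$, in the same way for $Y$.

Define weights on $\mu$ by $h(\gamma)=\ell_X(\gamma)$ and $h(\bar\gamma)=w(\ell_X(\gamma))$ for $\gamma\in P$. Define weights $k$ on $\nu$ in the same way, using $Y$. For $\alpha\in\mu$ and $\beta\in\nu$, with bars taken in the respective markings, put
$$E(\alpha)=\sqrt{\frac{h(\alpha)}{h(\bar\alpha)}},\quad a(\alpha)=\sqrt{h(\alpha)h(\bar\alpha)},\quad F(\beta)=\sqrt{\frac{k(\beta)}{k(\bar\beta)}},\quad b(\beta)=\sqrt{k(\beta)k(\bar\beta)},$$
and
$$I(\alpha,\beta)=\frac{\iota(\alpha,\beta)}{E(\alpha)F(\beta)},\qquad D=\max_{\alpha,\beta}I(\alpha,\beta).$$

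The following proof is the candidate curve argument of [LRT]. The effect of $\Phi$ is that the same numbers $I(\alpha,\beta)$ govern all three distances.

**Lemma 10.** *We have*
$$e^{\lambda(X,Y)}\asymp\max_{\alpha,\beta}I(\alpha,\beta)\frac{b(\beta)}{a(\alpha)},\qquad e^{\lambda(Y,X)}\asymp\max_{\alpha,\beta}I(\alpha,\beta)\frac{a(\alpha)}{b(\beta)},\qquad e^{d_T(\Phi X,\Phi Y)}\asymp D.$$

**Proof:** By (8) and Lemma 8, every curve $\delta$ satisfies
$$\ell_Y(\delta)\lesssim\ell_X(\delta)\max_{\alpha\in\mu}\frac{\ell_Y(\alpha)}{\ell_X(\alpha)}.$$
So $e^{\lambda(X,Y)}$ is comparable to this maximum. Using Lemma 8 again,
$$\frac{\ell_Y(\alpha)}{\ell_X(\alpha)}\asymp\sum_{\beta\in\nu}\frac{\iota(\alpha,\beta)\,k(\bar\beta)}{h(\alpha)}=\sum_{\beta\in\nu}I(\alpha,\beta)\frac{b(\beta)}{a(\alpha)}.$$
This gives the first estimate, and the second follows by symmetry.

For $\gamma\in P$, Theorem 2(i) says $\ell_{\Phi X}(\gamma)\asymp E(\gamma)^2$. Lemma 8, applied at $\Phi X$, now gives
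$$\mathrm{Ext}_{\Phi X}(\alpha)^{1/2}\asymp E(\alpha)\quad(\alpha\in\mu),\qquad \mathrm{Ext}_{\Phi X}(\delta)^{1/2}\asymp\sum_{\alpha\in\mu}\frac{\iota(\delta,\alpha)}{E(\alpha)}.$$
The same holds at $\Phi Y$ with $\nu$ and $F$. Testing Kerckhoff's formula on the curves of $\mu$ yields $e^{d_T(\Phi X,\Phi Y)}\gtrsim D$. Conversely, by Minsky's inequality every curve $\delta$ satisfies
$$\mathrm{Ext}_{\Phi Y}(\delta)^{1/2}\lesssim\sum_{\beta\in\nu}\frac{\iota(\delta,\beta)}{F(\beta)}\le\mathrm{Ext}_{\Phi X}(\delta)^{1/2}\sum_{\beta\in\nu}\frac{\mathrm{Ext}_{\Phi X}(\beta)^{1/2}}{F(\beta)}\lesssim D\,\mathrm{Ext}_{\Phi X}(\delta)^{1/2}.$$
By (3), this completes the third estimate. $\diamondsuit$

**Lemma 11.** *For all $\alpha\in\mu$ and $\beta\in\nu$, we have $I(\alpha,\beta)\,b(\beta)/a(\alpha)\lesssim D^2$.*

**Proof:** Lemma 10 gives $D\gtrsim1$. We also have $b\lesssim1$ on $\nu$, $E\lesssim1$ on $P$, and $F\lesssim1$ on $Q$. We may assume $\iota(\alpha,\beta)>0$. Let $\gamma\in P$ and $\delta\in Q$ be the curves with $\alpha\in\{\gamma,\bar\gamma\}$ and $\beta\in\{\delta,\bar\delta\}$. There are three cases.

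*Suppose $\gamma\notin Q$.* Then $\gamma$ crosses some $\delta'\in Q$, and
$$D\ge I(\gamma,\delta')\gtrsim1/E(\gamma)\ge1/a(\alpha),$$
the last step because $w\ge1$. So $b(\beta)/a(\alpha)\lesssim D$, which suffices.

*Suppose $\gamma=\delta$.* Write $s=\ell_X(\gamma)$ and $s'=\ell_Y(\gamma)$, so that
$$\big(b(\beta)/a(\alpha)\big)^2=\frac{s'w(s')}{s\,w(s)}.$$
If $s'\le s$, this is at most $1$. If $s'>s$, it is at most
$$\frac{m(s')}{m(s)}=\frac{F(\delta)^2}{E(\gamma)^2}\le I(\gamma,\bar\delta)^2\le D^2.$$
Again $b(\beta)/a(\alpha)\lesssim D$.

*Suppose $\gamma\in Q$ and $\gamma\ne\delta$.* Then $\beta$ is distinct and disjoint from $\gamma$, so $\alpha=\bar\gamma$ and $h(\alpha)\ge1$. The curve $\beta$ meets $W_\gamma$ in at most $\sum_{\gamma'\in P}\iota(\gamma',\beta)$ arcs, each lying in a pair of pants of $W_\gamma-\gamma$. Any twisting of these arcs about $\partial W_\gamma$ can be pushed into a collar of $\partial W_\gamma$ that misses $\bar\gamma$. Each arc then crosses $\bar\gamma$ at most twice. Hence
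$$I(\alpha,\beta)\frac{b(\beta)}{a(\alpha)}=\frac{\iota(\bar\gamma,\beta)\,k(\bar\beta)}{h(\bar\gamma)}\le2\sum_{\gamma'\in P}\iota(\gamma',\beta)\,k(\bar\beta)=2\sum_{\gamma'\in P}I(\gamma',\beta)\,E(\gamma')\,b(\beta)\lesssim D.$$
Since $D\gtrsim1$, this finishes the last case. $\diamondsuit$

We can now prove Theorem 1. In Lemma 10, the product of the first two maxima is at least $D^2$. Taking logarithms gives the first inequality of (2). The middle inequality is immediate. The last follows from Lemmas 10 and 11, applied to both $(X,Y)$ and $(Y,X)$.

For the upper bound in (1), pull back by $\Phi$ the Teichmüller geodesic from $\Phi X$ to $\Phi Y$. Each point of the resulting path lies in some $U_P(B)$. By Lemma 9(a) and Theorem 2(ii), its velocity $v$ satisfies
$$|d\log\ell_\delta(v)|\lesssim\|D\Phi(v)\|_T$$
for every curve $\delta$. Integrating and taking the supremum over $\delta$ gives $d_L(X,Y)\lesssim d_T(\Phi X,\Phi Y)$.

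For the lower bound, suppose first that $d_L(X,Y)\ge1$. Then (2) gives $d_T(\Phi X,\Phi Y)\le(1+C)\,d_L(X,Y)$. If instead $d_L(X,Y)\le1$, choose $P$ with $X\in U_P(B)$. Then $Y\in U_P(eB)\subset U_P(3B)$. By Theorem 2(ii), $\Phi$ carries the path of Lemma 9(b) to a path of Teichmüller length $\lesssim d_L(X,Y)$. This proves (1), and with it Theorem 1. $\diamondsuit$

When $\xi=1$, the functions $a$ and $b$ are constant on their markings. In that case Lemma 10 gives the sharper statement
$$\lambda(X,Y)+\lambda(Y,X)=2d_T(\Phi X,\Phi Y)+O(1).$$

## §5. One proof of Corollaries 3 and 4.

We need three known facts about the Teichmüller metric. Its geometric rank is $\xi$ [EMR1]. If $\xi\ge2$, each of its quasi-isometries is at bounded distance from an isometry ([EMR2, Theorem 1.1]; see also [Bo]). If in addition $\Sigma$ is not the twice-punctured torus, each isometry is induced by an element of $\mathrm{Map}^{\pm}(\Sigma)$ [R], [EK].

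Geometric rank is a quasi-isometry invariant, so the first assertion of Corollary 3 follows from Theorem 1. Now let $\xi\ge2$, and let $G$ be a quasi-isometry of $(\mathcal T,d_L)$. Then $\Phi G\Phi^{-1}$ is a quasi-isometry of $(\mathcal T,d_T)$, and so is at bounded distance from an isometry $\Psi$. By (1), $G$ is at bounded $d_L$-distance from $\Phi^{-1}\Psi\Phi$. When $\Psi$ is induced by a mapping class, equivariance gives $\Phi^{-1}\Psi\Phi=\Psi$. This proves Corollary 3. $\diamondsuit$

For Corollary 4, the map $G\Phi^{-1}$ is a quasi-isometry of $(\mathcal T,d_T)$, which gives the first assertion. It follows that $d_T(GX,GY)$ and $d_T(\Phi X,\Phi Y)$ differ by a bounded amount. So it is enough to treat $G=\Phi$.

Fix $X$ and $\mu$ as in §4, and let $\psi$ be a pseudo-Anosov mapping class. For $Y=\psi^nX$ we may take $\nu=\psi^n\mu$, and then the weights do not depend on $n$. By Lemma 10,
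$$d_L(X,Y)=d_T(\Phi X,\Phi Y)+O(1).$$
Both distances tend to infinity with $n$, so $K_1\le1$.

Next, let $Y_s$ be obtained from $X$ by replacing one length coordinate with a small number $s$, and take $\nu=\mu$. Then $D$ is comparable to $m(s)^{-1/2}$, with constants independent of $s$. Lemma 10 gives
$$2d_T(\Phi X,\Phi Y_s)=\log(1/s)+\log\log(1/s)+O(1),$$
while $d_L(X,Y_s)\ge\log(1/s)-O(1)$ by definition. Letting $s\to0$ gives $K_2\ge2$. $\diamondsuit$
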